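\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\CCC{{\mathcal C}}
\def\SSS{{\mathcal S}}
\def\VVV{{\mathcal V}}
\def\ZZZ{{\mathcal Z}}

\begin{document}
\title[Hidden torus actions and spherical embeddings]{Hidden torus actions and spherical embeddings of non-reductive homogeneous spaces}
\author{Claude}
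\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=L\ltimes N$ be a connected linear algebraic group in characteristic zero, with Levi subgroup $L$ and unipotent radical $N$. Consider a normal $G$-variety whose $L$-complexity is at most one. We prove that it carries a $\GG_m$-action which commutes with $L$, preserves the $G$-orbits, and gives positive weights to $N$. As a consequence, the theorem of Servedio, Luna, Vust and Akhiezer extends to all connected linear algebraic groups: all normal equivariant embeddings of $G/H$ have finitely many orbits if and only if all of them are spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero and write $\GG_m$ and $\GG_a$ for its multiplicative and additive groups. A connected linear algebraic group $G$ splits as $L\ltimes N$, where $L$ is reductive and $N$ is the unipotent radical. The {\itshape complexity} $c_L(X)$ of an irreducible $L$-variety $X$ is the codimension of a general orbit of a Borel subgroup of $L$. A normal variety is {\itshape spherical} if it has complexity zero for some connected reductive group.

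An {\itshape embedding} of a homogeneous space $G/H$ is a normal $G$-variety with open orbit $G/H$. Our goal is to describe the homogeneous spaces whose embeddings behave like toric varieties, in the sense that each of them has finitely many orbits. For reductive $G$ these are exactly the spherical spaces, by results of Servedio~\cite{Se}, Luna and Vust~\cite{LV}, and Akhiezer~\cite{Ak}; see also~\cite{Ti}.

Two kinds of results are known for non-reductive groups. Pezzini~\cite{Pe17},~\cite{Pe26} classified the embeddings of $G/H$ under the assumption that $G/H$ is spherical for $L$. This assumption is not necessary for finiteness. Arzhantsev and Kotenkova~\cite{AK} showed that every embedding of the group $\GG_m^r\times\GG_a$ is toric, with respect to a torus which is not contained in the group. Their proof uses polyhedral divisors and Liendo's description~\cite{Li} of homogeneous locally nilpotent derivations. Popov~\cite{Po21} later proved that these groups and tori are the only ones for which every action with a dense orbit has finitely many orbits.

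We show that the extra torus of~\cite{AK} exists for every group. Our main result (Theorem~\ref{tmain}) says that a normal $G$-variety $X$ with $c_L(X)\le1$ admits a $\GG_m$-action which commutes with $L$, preserves all $G$-orbits, and has only positive weights on the vector fields coming from $N$. The same action is regular on all normal equivariant birational models of $X$. One may view this as an analogue of the Jacobson--Morozov grading.

This solves the problem above (Theorem~\ref{tfinite}). All embeddings of $G/H$ have finitely many orbits if and only if all of them are spherical, and then they are spherical for one and the same action of $L\times\GG_m$. Thus, after enlarging $G$ without changing the embeddings or their orbits, one is always in the setting of~\cite{Pe26}. Theorem~\ref{tmain} has two further consequences. The unipotent radical of the automorphism group of a complete normal variety of complexity at most one is positively graded (Corollary~\ref{caut}). Every additive character of a spherical subgroup is scaled by a one-parameter subgroup of its normalizer (Corollary~\ref{cchar}). The theorem fails in complexity two, see Example~\ref{ex3}.

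Here is the plan. Section~\ref{sec2} collects facts on invariant valuations, mostly due to Knop~\cite{Kn93}. In Section~\ref{sec3} we use Knop's description~\cite{Kn94} of the cotangent bundle to prove an alternative: either the required grading is constant on isotypic components, or $N$ gives rise to a non-zero $L$-invariant differential operator. In complexity one the leading coefficient of this operator is a section of a power of the tangent bundle of a curve, and we estimate its zeros.

Section~\ref{sec4} shows that these estimates control the valuation cone when there is one spherical root. In Section~\ref{sec5} we combine the roots and obtain two opposite valuations, which define a grading. For central valuations this last idea is due to Knop~\cite{Kn96}. Section~\ref{sec6} passes from affine to arbitrary varieties. Section~\ref{sec7} treats embeddings of homogeneous spaces and ends with examples.

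\section{Invariant valuations} \label{sec2}

All varieties are irreducible. We denote by $\fg,\fl,\fn$ the Lie algebras of $G,L,N$. Let $X$ be a $G$-variety and $F=\KK(X)$. By a {\itshape valuation} of $F$ we mean either the trivial valuation or a positive rational multiple of the order along a prime divisor on a normal model. This class is closed under restriction to subfields.

We use the following standard facts. A normal $G$-variety has a normal equivariant completion, and it shares a dense $G$-stable open subset with a normal projective $G$-variety carrying an ample linearized line bundle~\cite{Su}. Every irreducible $G$-stable closed subset is the center of a $G$-invariant valuation. Every non-trivial $G$-invariant valuation $v$ comes from a $G$-stable divisor on a projective model. In particular, $v(\xi f)\ge v(f)$ for $\xi\in\fg$ and $f\in F$.

\begin{lemma} \label{lext}
Let $X$ be a normal $G$-variety. Suppose that a connected linear algebraic group $S$ acts on a dense $G$-stable open subset $X^\circ$ and preserves every $G$-invariant valuation. Then the action extends to $X$, and all $G$-orbits are $S$-stable.
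\end{lemma}

\begin{proof}
Let $j\colon X^\circ\to\overline X$ be the inclusion into a normal equivariant completion of $X$. The prime divisors outside $X^\circ$ define $G$-invariant, hence $S$-invariant, valuations. So the vector fields of $S$ are regular on $\overline X$. By~\cite{MO}, $\aut(\overline X)$ is a group scheme locally of finite type whose Lie algebra consists of all regular vector fields. The pairs $(s,a)$ with $a\circ j=j\circ s$ form a closed subgroup scheme of $S\times\aut(\overline X)$. Its projection to $S$ is injective and is an isomorphism on Lie algebras, so it is an isomorphism. Thus $S$ acts on $\overline X$. It preserves the centers of $G$-invariant valuations, hence all $G$-orbits, hence $X$.
\end{proof}

Call a $G$-invariant valuation $v$ {\itshape positive} if $v(\xi f)>v(f)$ for all $\xi\in\fn$ and $f\in F^\times$. The trivial valuation is positive exactly when $N$ acts trivially.

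\begin{lemma} \label{lpos}
Every $G$-variety has a positive valuation.
\end{lemma}

\begin{proof}
Choose an $L$-stable splitting $\fn=\bigoplus_{i\ge1}\fn_i$ of the lower central series. Identify $N$ with $\fn$ by the exponential map and give degree $i$ to the coordinates on $\fn_i$. Then $-\deg$ is a valuation of $\KK(N\times X)$ which is trivial on $\KK(X)$. Let $G$ act by $n_0(n,x)=(n_0n,x)$ and $l(n,x)=(lnl^{-1},lx)$. By the Campbell--Hausdorff formula, $G$ preserves the degree and $\fn$ lowers it. So $-\deg$ is positive. Now restrict it along the equivariant map $(n,x)\mapsto nx$.
\end{proof}

\begin{lemma} \label{lunip}
Let $\GG_m$ act on a normal $G$-variety $X$, commuting with $L$ and preserving all $G$-invariant valuations. Then the $\GG_m$-conjugates of the image of $N$ generate a unipotent algebraic group $\widetilde N$, and $\widetilde G=(L\times\GG_m)\ltimes\widetilde N$ acts on $X$.
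\end{lemma}

\begin{proof}
By Lemma~\ref{lext} we may assume that $X$ is complete. Then $\widetilde N$ is a closed connected linear subgroup of $\aut(X)$ normalized by $L\times\GG_m$. Its Lie algebra is generated by the conjugates of $\fn$. A positive valuation $w$ is $\GG_m$-invariant, so $w(\xi f)>w(f)$ for all $\xi$ in this Lie algebra. A non-trivial torus in $\widetilde N$ would give a non-zero solution of $\xi f=f$. Hence $\widetilde N$ is unipotent.
\end{proof}

We turn to the reductive group $L$. Fix a Borel subgroup $B=TU$, where $T$ is a maximal torus and $U$ is unipotent. Let $F^{(B)}$ be the group of $B$-eigenfunctions in $F$ and $\Lambda$ be the lattice of their weights. Choose eigenfunctions $f_\lambda$ of weight $\lambda\in\Lambda$ with $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. A valuation is {\itshape central} if it is trivial on $F^B$. If $c_L(X)=1$, then $F^B=\KK(C)$ for a smooth projective curve $C$. In this case a valuation {\itshape lies over} $c\in C$ if its restriction to $F^B$ is $h\ord_c$ with $h>0$.

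The next theorem is due to Knop, see \cite{Kn93}, \cite[Theorem~7.4]{Kn94} and \cite[Chapter~4]{Ti}.

\begin{theorem} \label{tKnop}
$(1)$ An $L$-invariant valuation $v$ is determined by its restriction to $F^B$ and the linear form $\ell(\lambda)=v(f_\lambda)$.

$(2)$ The central $L$-invariant valuations form the cone
$$
\ZZZ=\{\ell\in\Hom(\Lambda,\QQ)\mid \ell(\sigma)\le0\ \text{ for all }\sigma\in\Sigma\},
$$
where $\Sigma\subset\Lambda$ is a linearly independent set of primitive vectors. This cone is a fundamental chamber of the finite group $W$ generated by reflections $s_\sigma(\lambda)=\lambda-\sigma^\vee(\lambda)\sigma$, $\sigma\in\Sigma$.

$(3)$ Let $c_L(X)=1$ and $c\in C$. The pairs $(h,\ell)$ of the $L$-invariant valuations which are central or lie over $c$ form a cosimplicial cone $\VVV_c$ of full dimension.
\end{theorem}

The elements of $\Sigma$ are the {\itshape spherical roots}, and $W$ is the {\itshape little Weyl group}. Since $\ZZZ$ is the facet $h=0$ of $\VVV_c$, there are rational numbers $m_c(\sigma)$ such that
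\begin{equation} \label{page}
\VVV_c=\{(h,\ell)\mid h\ge0,\ \ \ell(\sigma)\le h\,m_c(\sigma)\ \text{ for all }\sigma\in\Sigma\}.
\end{equation}

For the rest of this section $X$ is affine and $R=\KK[X]$. Let $R_\lambda$ be the space of $B$-eigenvectors of weight $\lambda$ in $R$. Every element of $F^{(B)}$ is a ratio of eigenfunctions from $R$. A {\itshape tail} is a triple $(f,f',f'')$ of eigenfunctions in $R$ with $f''\in\langle Lf\rangle\cdot\langle Lf'\rangle$. If they have weights $\lambda,\lambda',\lambda''$, the {\itshape weight} of the tail is $\lambda+\lambda'-\lambda''$. An $L$-invariant valuation $v$ satisfies
\begin{equation} \label{tail}
v(f'')\ge v(f)+v(f')\quad\text{for all tails.}
\end{equation}

In complexity one the converse holds: the function $v$ on $F^{(B)}$ given by $c$ and $(h,\ell)$, $h\ge0$, extends to an $L$-invariant valuation if it satisfies~\eqref{tail}. Indeed, the $L$-spans of the sets $\{v\ge a\}$ form a multiplicative filtration of $R$. The algebra $(\gr R)^U$ is a domain, so $\gr R$ is a domain~\cite{Po87}. The resulting valuation belongs to our class by~\cite[4.4]{Kn93}.

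Let $c_L(X)=1$ and $\sigma\in\Sigma$. Choose an integral form $\ell_0\in\ZZZ$ which vanishes on $\sigma$ and on no other spherical root. Let $R^\sigma$ be the graded algebra associated with the valuation $\ell_0$. It equals $R$ as an $L$-module and has the same algebra of $U$-invariants. So it is a finitely generated domain with the same $\Lambda$, $C$ and $f_\lambda$. The following fact is well known.

\begin{lemma} \label{ldeg}
The only spherical root of $\spec R^\sigma$ is $\sigma$, and the numbers $m_c(\sigma)$ are the same for $R^\sigma$ and for $R$.
\end{lemma}

\begin{proof}
We must show that the cone of $R^\sigma$ at $c$ is $\VVV_c+\QQ\ell_0$. The tails of $R^\sigma$ are the tails of $R$ whose weights are killed by $\ell_0$. So by~\eqref{tail} the cone contains $\VVV_c+\QQ\ell_0$.

Conversely, let $v'$ be an $L$-invariant valuation of $R^\sigma$ over $c$. We may assume that $\ell_0=\ord_E$ for an $L$-stable divisor $E$ on a smooth projective model. Then $\KK(E)$ is the field of fractions of degree zero of $R^\sigma$. Blow up the center of $v'|_{\KK(E)}$ repeatedly. We reach a model where this valuation is proportional to the order along a component of $E\cap E_1$, with $E_1$ an $L$-stable divisor transversal to $E$ at the generic point of this component. The monomial valuations at this point are $L$-invariant. Those close to $\ord_E$ can be written as $v_\varepsilon$, where
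$$
v_\varepsilon(f)=\ord_E f+\varepsilon\bigl(v'(\gr f)+b\ord_E f\bigr)
$$
for a constant $b\in\QQ$, any given $f$, and all small rational $\varepsilon>0$. Apply this to a local parameter at $c$ and to the $f_\lambda$ for a basis of $\Lambda$. We get $v'\in\VVV_c+\QQ\ell_0$.
\end{proof}

\section{Invariant differential operators} \label{sec3}

Let $Y$ be a smooth quasi-affine $L$-variety and $\mu\colon T^*Y\to\fl^*$ be the moment map. Regard $\fa^*=\Lambda\otimes\KK$ as a subspace of $(\fl^*)^T$. Let $M$ be its centralizer in $L$ and $\fa^*_r\subseteq\fa^*$ be the open set of points with stabilizer $M$. Denote by $\CCC\subset T^*Y$ the conormal bundle of the family of general $U$-orbits, and by $\SSS$ the closure of $\CCC\cap\mu^{-1}(\fa^*_r)$ in $\mu^{-1}(\fa^*_r)$. We need the following description of $W$, see \cite[Sections~2, 3 and~7]{Kn94} or \cite[Sections~22 and~23]{Ti}.

\begin{theorem} \label{tcross}
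The variety $\SSS$ is irreducible and $M$-stable, and $M$ acts on it through the torus $\Hom(\Lambda,\GG_m)$. It maps birationally onto the cotangent bundle of a model of $\KK(Y)^U$. The set $L\SSS$ is dense in $T^*Y$. Every element of $W$ is induced by an element of $N_L(\fa^*)$ which preserves $\SSS$.
\end{theorem}

Suppose that $Y$ is spherical. An $L$-invariant differential operator of order $d$ multiplies $f_\lambda$ by a polynomial in $\lambda$ of degree at most $d$. The component of degree $d$ is the value of the principal symbol on $df_\lambda/f_\lambda$. It thus describes the restriction of the symbol to $\SSS$, and Theorem~\ref{tcross} shows that it is non-zero and $W$-invariant. We record this as follows.

\smallskip

$(*)$ {\itshape On a quasi-affine spherical homogeneous space, the top homogeneous component of the eigenvalue of an invariant differential operator is $W$-invariant.}

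\smallskip

A $\ZZ$-grading of an $L$-algebra $R$ is {\itshape central} if it is $L$-stable and $R_\lambda$ has degree $\ell(\lambda)$ for a linear form $\ell$. We say that $\fn$ {\itshape raises degrees} if every element of $\fn$ acts as a sum of homogeneous derivations of positive degrees. Let $\mathcal U(\fg)$ be the enveloping algebra.

\begin{proposition} \label{palt}
Let $X=\spec R$ be an affine $G$-variety. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] There is a central grading of $R$ for which $\fn$ raises degrees.
\item[(b)] Some $L$-invariant element $D\in\fn\,\mathcal U(\fg)$ acts on $R$ non-trivially.
\end{itemize}
In case {\rm(b)} no positive valuation is central; in particular, $c_L(X)\ge1$.
\end{proposition}

\begin{proof}
In case (b) there is an eigenfunction $f$ with $Df\ne0$. Then $Df/f\in F^B$, and $w(Df/f)>0$ for every positive valuation $w$. Together with Lemma~\ref{lpos} this gives the last assertion. In case (a) the lowest degree is a central positive valuation. So the two cases exclude each other.

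Assume that (b) fails. Let $Y$ be the smooth locus of $X$ and $(\mu,\nu)\colon T^*Y\to\fl^*\oplus\fn^*$ be the moment map of $G$. Every homogeneous $L$-invariant polynomial on $\fl^*\oplus\fn^*$ vanishing on $\fl^*$ vanishes on the image of $(\mu,\nu)$. Otherwise its symmetrization would be an $L$-invariant element of $\fn\,\mathcal U(\fg)$ with non-zero principal symbol on $Y$. Hence the closure of every $L$-orbit in the image meets $\fl^*$. For $s\in\SSS$ the orbit $L\mu(s)\cong L/M$ is closed, and its preimage in $\fl^*\oplus\fn^*$ is $L\times^M\fn^*$. It follows that
\begin{equation} \label{null}
0\in\overline{M\nu(s)}\quad\text{for all } s\in\SSS.
\end{equation}

View the elements of $\fn$ as functions on $T^*Y$. Their restrictions to $\SSS$ form an $M$-module with a finite set of weights $\Omega\subset\Lambda$. By Theorem~\ref{tcross}, $\Omega$ is $W$-stable. Its convex hull does not contain zero, since a product of weight functions of total weight zero would contradict~\eqref{null}. So some integral linear form $\ell$ is positive on $\Omega$. Summing over $W$, we may take $\ell$ to be $W$-invariant. Then $\pm\ell\in\ZZZ$, and by~\eqref{tail} the form $\ell$ kills the weights of all tails. Hence it defines a central grading of $R$.

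The corresponding $\GG_m$-action commutes with $L$, so it preserves $\SSS$. It acts on $F^U$ as the one-parameter subgroup $\ell$ of $\Hom(\Lambda,\GG_m)$, and therefore it acts in the same way on $\SSS$. Let $\xi_d$ be the component of degree $d$ of a vector field $\xi\in\fn$. For $d\le0$ all the functions $\xi_d$ vanish on $\SSS$. They form an $L$-module, so they vanish on the dense set $L\SSS$. This proves (a).
\end{proof}

Now let $F$ be the function field of an $L$-variety of complexity one, $F^B=\KK(C)$, and $D$ be an $L$-invariant differential operator on $F$ which is non-zero on $F^{(B)}$. The operator $f_\lambda^{-1}Df_\lambda$ preserves $\KK(C)$ and depends polynomially on $\lambda$. So for a non-constant $t\in\KK(C)$ we have
$$
D(f_\lambda\varphi)=f_\lambda\sum_j d_j(\lambda)\,\partial_t^j\varphi,\qquad\varphi\in\KK(C),
$$
where the $d_j$ are polynomials in $\lambda$ with coefficients in $\KK(C)$. Let $p(\zeta,\lambda)$ be the top homogeneous component of $\sum_jd_j(\lambda)\zeta^j$ with respect to $(\zeta,\lambda)$. Let $k$ be the degree of $p$ in $\zeta$ and $g(\lambda)$ be the coefficient of $\zeta^k$.

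A change of $t$ rescales $\zeta$. Replacing $f_\lambda$ by $f_\lambda\varphi_\lambda$ replaces $\zeta$ by $\zeta+\partial_t\varphi_\lambda/\varphi_\lambda$. So $g\,\partial_t^{k}$ is a well defined polynomial in $\lambda$ whose coefficients are rational sections of $T_C^{\otimes k}$. Let $o_c$ be the least order of these coefficients at $c\in C$. Then
\begin{equation} \label{degree}
\sum_{c\in C}o_c\le k\deg T_C.
\end{equation}
Take for $t$ a local parameter at $c$. A form $r\in\Hom(\Lambda,\QQ)$ is {\itshape admissible} at $c$ if all coefficients of $p(\zeta-r(\lambda)/t,\lambda)$ are regular at $c$. This does not depend on $t$.

\begin{lemma} \label{lest}
$(1)$ Let $v$ be a valuation over $c$. If $v(Df)\ge v(f)$ for all $f\in F^{(B)}$, then $o_c\ge k$. If the inequality is always strict, then $o_c>k$.

$(2)$ Let $E$ be a $B$-stable prime divisor on a normal $L$-model of $F$ on which $D$ is regular. Suppose that $\ord_E$ restricts to $m\ord_c$ with $m\ge1$. Then $o_c\ge(1-1/m)k$. If $m=1$, the form $\lambda\mapsto\ord_Ef_\lambda$ is admissible at $c$.

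$(3)$ If two different forms are admissible at $c$, then $o_c\ge k/2$.
\end{lemma}

\begin{proof}
(1) For $f=f_\lambda t^n$ we have
$$
Df/f=\sum_jd_j(\lambda)\,t^{-j}\,n(n-1)\cdots(n-j+1).
$$
This has non-negative order at $c$ for all $\lambda\in\Lambda$ and $n\in\ZZ$. Hence so does every coefficient of every $d_jt^{-j}$. The strict case is the same.

(2) Adjoin $y=t^{1/m}$. The extension $F(y)/F$ is unramified at $E$. So $D$ extends to $F(y)$ and preserves the valuation ring of an extension of $\ord_E$. The functions $u_\lambda=f_\lambda y^{-\ord_Ef_\lambda}$ are units in this ring. Thus $u_\lambda^{-1}Du_\lambda$ sends $1,y,y^2,\ldots$ to elements of $\KK(C)(y)$ which are regular at $y=0$. By induction, its coefficients with respect to $\partial_y$ are regular. The coefficient corresponding to $g$ is $g\cdot(my^{m-1})^{-k}$, whence $mo_c\ge(m-1)k$. For $m=1$ the regularity of all coefficients gives the second claim.

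(3) Let $\zeta_1,\ldots,\zeta_k$ be the roots of $p$ in an algebraic closure of $\KK(\lambda)((t))$. By the Gauss lemma, $r$ is admissible if and only if
$$
o_c+\sum_i\min\bigl(0,\ \ord(\zeta_i+r(\lambda)/t)\bigr)\ge0.
$$
If $r\ne r'$, then for each $i$ one of $\zeta_i+r(\lambda)/t$ and $\zeta_i+r'(\lambda)/t$ has order at most $-1$. Adding the two inequalities gives $2o_c\ge k$.
\end{proof}

\section{The case of one spherical root} \label{sec4}

\begin{proposition} \label{pone}
Let $X=\spec R$ be an affine $L$-variety with $F^B=\KK(z)$ and $\Sigma=\{\sigma\}$. Let $D$ be a non-zero $L$-invariant differential operator on $R$. Suppose that at every point $c\ne0,\infty$ we have $o_c<k/2$ and the zero form is admissible. Then
$$
m_0(\sigma)+m_\infty(\sigma)\ge0.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lest}(3), zero is the only admissible form at $c\ne0,\infty$. We write $m_c=m_c(\sigma)$ and compute $p$ with $t=z$.

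\smallskip

{\itshape Case 1: the function $z$ is $L$-invariant.} Then general orbits are spherical. On any $L$-variety only finitely many conjugacy classes of spherical subgroups occur as stabilizers~\cite[Theorem~3.1]{AB}. So general orbits are isomorphic to one quasi-affine spherical space $Y=L/H_1$. Choose a curve $C_1\subset X$ of points with stabilizer $H_1$ on which $z$ is not constant. Then $Y\times C_1$ is equivariantly birational to the base change of $X$ along $z\colon C_1\to\PP^1$. In particular, $Y$ has weight lattice $\Lambda$. Choose eigenfunctions $e_\lambda$ on $Y$, multiplicative in $\lambda$, and write $f_\lambda=e_\lambda\varphi_\lambda$ with $\varphi_\lambda\in\KK(C_1)^\times$.

An invariant valuation of $\KK(Y\times C_1)$ is given by an arbitrary valuation of $\KK(C_1)$ and an arbitrary invariant valuation of $\KK(Y)$. Since $L$ is connected, the invariant valuations of $F$ are exactly their restrictions. So $\sigma$ is the only spherical root of $Y$, and the inequality in~\eqref{page} reads $v(e_\sigma)\le0$. Hence $m_c$ is the value on $\varphi_\sigma$ of any extension of $\ord_c$ to $\KK(C_1)$. It follows that
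$$
\sum_{c\in\PP^1}m_c=0\qquad\text{and}\qquad
\frac{\partial_z\varphi_\sigma}{\varphi_\sigma}=\sum_{c\ne\infty}\frac{m_c}{z-c}.
$$

Extend $D$ to $\KK(Y\times C_1)$. Then $D=\sum_jD_j\partial_z^j$, where each $D_j$ is a $\KK(C_1)$-linear combination of invariant differential operators on $Y$. Let $q(\zeta,\lambda)$ be defined like $p$, with $e_\lambda$ in place of $f_\lambda$. By $(*)$ we have $q(\zeta,s_\sigma\lambda)=q(\zeta,\lambda)$. Since $p(\zeta,\lambda)=q(\zeta+\partial_z\varphi_\lambda/\varphi_\lambda,\lambda)$, we obtain
$$
p(\zeta,s_\sigma\lambda)=p\Bigl(\zeta-\sigma^\vee(\lambda)\frac{\partial_z\varphi_\sigma}{\varphi_\sigma},\ \lambda\Bigr).
$$
The left hand side is regular at every $c\ne0,\infty$. So $m_c\sigma^\vee$ is admissible at $c$, and $m_c=0$. Therefore $m_0+m_\infty=0$.

\smallskip

{\itshape Case 2: the function $z$ is not $L$-invariant.} Then $\eta z\ne0$ for a root vector $\eta\in\fl$ of weight $-\alpha$, where $\alpha$ is a simple root. The function $\eta z$ is an eigenfunction of weight $-\alpha$. Write $z=f'/f$ with $f,f'\in R_\lambda$. The triple
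$$
(f,\ f',\ f\,\eta f'-f'\,\eta f)
$$
is a tail of weight $\alpha$. By~\eqref{tail}, the weight of any tail is a non-negative multiple of $\sigma$. So all these weights are non-negative multiples of $\alpha$.

Let $L_\alpha\supseteq T$ be the Levi subgroup and $U_\alpha'$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha$. Put $R'=R^{U'_\alpha}$. This is a finitely generated $L_\alpha$-algebra with the same eigenfunctions as $R$, and $D$ restricts to it with the same polynomial $p$. In a tensor product of simple $L$-modules with highest weights $\lambda$ and $\lambda'$, a vector of weight $\lambda+\lambda'-n\alpha$ lies in the product of the $L_\alpha$-spans of the highest vectors. Hence every tail of $R$ is a tail of $R'$.

The field of rational $L_\alpha$-invariants on $\spec R'$ is algebraically closed in $\KK(z)$ and does not contain $z$. So it equals $\KK$, and there is an open orbit $L_\alpha/H_1$. Let $B_\alpha=B\cap L_\alpha$. Then $\KK(z)$ is the field of $H_1$-invariant functions on the projective line $B_\alpha\backslash L_\alpha$. Thus $H_1$ acts on this line through a finite group, with quotient map
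$$
\pi\colon B_\alpha\backslash L_\alpha\to\PP^1.
$$
The fiber of $z\colon L_\alpha/H_1\to\PP^1$ over $c$ is a single $B_\alpha$-orbit $E_c$, and its multiplicity is the ramification index of $\pi$ over $c$. For $c\ne0,\infty$, Lemma~\ref{lest}(2) shows that this index is one and that $\ord_{E_c}f_\lambda=0$ for all $\lambda$.

So $\pi$ has the form $y\mapsto y^d$ in a suitable coordinate $y$. The group $H_1$ fixes the points $y=0$ and $y=\infty$. Their common stabilizer is a maximal torus $T_1\subset L_\alpha$. Since $H_1\subseteq T_1$, the torus $T_1$ acts on $L_\alpha/H_1$ from the right, and it scales $z$ by a non-trivial character. The functions $f_\lambda$ are invertible on the $T_1$-stable open set $\{z\ne0,\infty\}$. By Rosenlicht's theorem on units they are $T_1$-eigenfunctions.

Take a one-parameter subgroup of $T_1$ which moves $z$. The lowest degree with respect to it, and the lowest degree with respect to its inverse, are $L_\alpha$-invariant valuations. After rescaling, they are given by a pair $(1,\ell)$ over $0$ and the pair $(1,-\ell)$ over $\infty$. They satisfy~\eqref{tail} for $R'$, hence for $R$. Thus $\ell(\sigma)\le m_0$ and $-\ell(\sigma)\le m_\infty$, which gives the assertion.
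\end{proof}

\section{The affine case} \label{sec5}

\begin{proposition} \label{paff}
Let $X=\spec R$ be a normal affine $G$-variety with $c_L(X)\le1$. Then $R$ has an $L$-stable $\ZZ$-grading such that $\fn$ raises degrees and the corresponding $\GG_m$-action preserves all $G$-invariant valuations.
\end{proposition}

\begin{proof}
The action given by a central grading multiplies eigenfunctions by scalars. So it preserves all $L$-invariant valuations by Theorem~\ref{tKnop}(1). This settles case (a) of Proposition~\ref{palt}. Assume that we are in case (b), with an operator $D$. Then $F^B=\KK(C)$ for a curve $C$.

\smallskip

{\itshape Step 1: there are at most two special points.} Let $c\in C$. On a normal equivariant completion of $X$ there is a $B$-stable prime divisor over $c$, namely a pole of a non-constant function in $\KK(C)$ which is regular outside $c$. This divisor either meets $X$ or is $G$-stable. In both cases Lemma~\ref{lest} gives $o_c\ge0$.

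A positive valuation $w$ exists by Lemma~\ref{lpos} and is not central. Denote by $\infty$ the point over which it lies. Since $D\in\fn\,\mathcal U(\fg)$, we have $w(Df)>w(f)$ for all $f\ne0$. Hence $o_\infty>k$. Now~\eqref{degree} shows that $C=\PP^1$, $k>0$, and
$$
\sum_{c\ne\infty}o_c<k.
$$
So we can choose a coordinate $z$ with a pole at $\infty$ such that $o_c<k/2$ for all $c\ne0,\infty$. Moreover, by Lemma~\ref{lest}(1), every $G$-invariant valuation is central or lies over $\infty$.

\smallskip

{\itshape Step 2: the algebra $R^U$ is spanned by monomials.} Let $c\ne0,\infty$. By Step~1, some $B$-stable prime divisor $E$ of $X$ lies over $c$. By Lemma~\ref{lest}, every such divisor has $m=1$, and the form $r_c(\lambda)=\ord_Ef_\lambda$ is admissible and does not depend on $E$. Almost all $r_c$ are zero. Replacing $f_\lambda$ by $f_\lambda\prod_c(z-c)^{-r_c(\lambda)}$, we may assume that all of them are zero.

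A function $f_\lambda\varphi(z)$ lies in $R$ if and only if it has no pole along a $B$-stable prime divisor of $X$. The divisors with central valuations impose conditions on $\lambda$ only. The divisors over $c\ne0,\infty$ require $\varphi$ to be a Laurent polynomial. The remaining ones bound its orders at $0$ and $\infty$. So each $R_\lambda$ is spanned by monomials $f_\lambda z^n$.

\smallskip

{\itshape Step 3: opposite valuations.} Let $\sigma\in\Sigma$. The operator $D$ preserves the isotypic components of $R$, so it induces an operator on $R^\sigma$. This is again a differential operator, because the vanishing of iterated commutators with multiplications passes to the associated graded algebra. It has the same polynomial $p$. By Proposition~\ref{pone} and Lemma~\ref{ldeg}, $m_0(\sigma)+m_\infty(\sigma)\ge0$.

Since $\Sigma$ is linearly independent, there is a form $\ell$ with $\ell(\sigma)=m_0(\sigma)$ for all $\sigma\in\Sigma$. By~\eqref{page}, we have $(1,\ell)\in\VVV_0$ and $(1,-\ell)\in\VVV_\infty$. The corresponding valuations satisfy
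$$
v_0(f_\lambda z^n)=n+\ell(\lambda)=-v_\infty(f_\lambda z^n).
$$
Let $R(d)$ be the $L$-span of the monomials in $R$ with $n+\ell(\lambda)=d$. By Step~2, $R=\bigoplus_dR(d)$. An $L$-submodule is determined by its eigenvectors, so
$$
\{f\in R\mid v_0(f)\ge d\}=\bigoplus_{e\ge d}R(e),\qquad
\{f\in R\mid v_\infty(f)\ge-d\}=\bigoplus_{e\le d}R(e).
$$
Therefore $R(d)R(d')\subseteq R(d+d')$. Clearing denominators, we obtain a $\GG_m$-action on $X$ which commutes with $L$ and scales $z$ non-trivially. Thus $X$ is spherical for $L\times\GG_m$. This action does not change the values on $F^{(B)}$ of a valuation which is central or lies over $\infty$. By Step~1 and Theorem~\ref{tKnop}(1), it preserves all $G$-invariant valuations.

\smallskip

{\itshape Step 4: positivity.} Lemma~\ref{lunip} provides the group $\widetilde G=(L\times\GG_m)\ltimes\widetilde N$. Its Levi subgroup has complexity zero on $X$. So case (a) of Proposition~\ref{palt} holds for $\widetilde G$. We get a second grading of $R$, central with respect to $L\times\GG_m$, for which $\fn$ raises degrees. It preserves all $(L\times\GG_m)$-invariant valuations, and by Step~3 these include the $G$-invariant ones. This is the required grading.
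\end{proof}

\section{The general case} \label{sec6}

\begin{theorem} \label{tmain}
Let $G=L\ltimes N$ be a connected linear algebraic group and $X$ be a normal $G$-variety with $c_L(X)\le1$. Then there is a $\GG_m$-action on $X$ with the following properties.
\begin{itemize}
\item[(1)] It commutes with $L$.
\item[(2)] Every vector field from $\fn$ is a sum of homogeneous vector fields of positive degrees, and the valuation $f\mapsto\ord_{\tau=0}(\tau\cdot f)$, $\tau\in\GG_m$, is positive.
\item[(3)] It preserves all $G$-invariant valuations. It is regular on every normal $G$-variety equivariantly birational to $X$ and preserves all $G$-orbits there.
\end{itemize}
\end{theorem}

\begin{proof}
Take a normal projective $G$-model $X'$ of $X$ with an ample linearized line bundle $\mathcal L$. The cone
$$
\widehat X=\spec\bigoplus_{m\ge0}H^0(X',\mathcal L^{m})
$$
is a normal affine variety with an action of $G\times S$, where $S\cong\GG_m$ acts by homotheties. Its complexity for $L\times S$ is $c_L(X)$. Apply Proposition~\ref{paff} to $\widehat X$. The resulting $\GG_m$-action commutes with $L\times S$, so it descends to $X'=\mathrm{Proj}\,\KK[\widehat X]$. The lowest degree on $\KK[\widehat X]$ is a positive valuation. Restricting this valuation and the vector fields to $\KK(X)$, we obtain (2).

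A non-trivial $G$-invariant valuation of $\KK(X)$ comes from a $G$-stable divisor on a model over $X'$. Pulling this divisor back to the total space of $\mathcal L^{-1}$ extends the valuation to a $(G\times S)$-invariant valuation of $\KK(\widehat X)$. So it is preserved by $\GG_m$. By Lemma~\ref{lext}, all $G$-stable open subsets of $X'$ are $\GG_m$-stable. Every normal equivariant model shares such a subset with $X'$, and the same lemma completes the proof.
\end{proof}

A unipotent group is {\itshape graded} by a one-parameter subgroup if the latter has only positive weights on its Lie algebra. This is the basic assumption of non-reductive geometric invariant theory~\cite{BDHK}. For torus actions of complexity zero and one, automorphism groups are described by roots in~\cite{De} and~\cite{AHHL}.

\begin{corollary} \label{caut}
Let $X$ be a complete normal variety of complexity at most one for some connected reductive group. Let $L\ltimes N$ be the largest connected linear subgroup of $\aut(X)$. Then $N$ is graded by a central one-parameter subgroup of $L$.
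\end{corollary}

\begin{proof}
Every connected reductive subgroup is conjugate into $L$, so $c_L(X)\le1$. Theorem~\ref{tmain} gives a one-parameter subgroup of $L\ltimes N$ which commutes with $L$ and grades $N$. It lies in $L$, since $L$ is a maximal connected reductive subgroup.
\end{proof}

When $L$ is a torus, the next corollary recovers the main theorem of~\cite{AK}.

\begin{corollary} \label{cGa}
Let $X$ be a normal $L$-variety with $c_L(X)\le1$ and a non-trivial $\GG_a$-action commuting with $L$. Then $X$ is spherical for an action of $L\times\GG_m$ which normalizes $\GG_a$, the factor $\GG_m$ acting on it with positive weight.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{tmain} and Lemma~\ref{lunip} to $G=L\times\GG_a$. The group $\widetilde N$ commutes with $L$. Let $N_0$ be the kernel of its action on $\KK(X)^B$. Consider the section ring of an ample $(L\times\widetilde N)$-linearized bundle on a projective model. The unipotent group $N_0$ fixes a non-zero vector in each non-zero space of $B$-eigensections of given degree and weight. It also fixes the ratios of such sections. So it acts trivially on the ring, and $N_0$ is trivial.

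Thus $\KK(X)^B=\KK(C)$ and $\widetilde N$ embeds in $\aut(C)$. Hence $\widetilde N=\GG_a$. The group $\GG_m$ acts on $\GG_a$ with positive weight, so it acts on $C$ non-trivially.
\end{proof}

\begin{corollary} \label{cchar}
Let $H_0\subseteq L$ be a spherical subgroup and $\psi\colon H_0\to\GG_a$ be a non-zero homomorphism. Then there are a one-parameter subgroup $\gamma$ of $L$ normalizing $H_0$ and an integer $d>0$ such that $\psi(\gamma(\tau)h\gamma(\tau)^{-1})=\tau^d\psi(h)$ for all $h\in H_0$.
\end{corollary}

\begin{proof}
The space $L/\ker\psi$ has complexity at most one, and $H_0/\ker\psi\cong\GG_a$ acts on it from the right. Corollary~\ref{cGa} gives a one-parameter subgroup of $N_L(\ker\psi)/\ker\psi$ which normalizes $H_0/\ker\psi$ with non-zero weight. A suitable power of it lifts to $\gamma$.
\end{proof}

\section{Embeddings with finitely many orbits} \label{sec7}

\begin{theorem} \label{tfinite}
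Let $G=L\ltimes N$ be a connected linear algebraic group and $H\subseteq G$ be a closed subgroup. The following conditions are equivalent.
\begin{itemize}
\item[(1)] Every embedding of $G/H$ has finitely many $G$-orbits.
\item[(2)] Every embedding of $G/H$ is a spherical variety for some reductive group.
\item[(3)] The space $G/H$ is spherical for an action of $L\times\GG_m$ extending that of $L$, and this action extends to every embedding and preserves its $G$-orbits.
\item[(4)] Either $c_L(G/H)=0$, or $c_L(G/H)=1$ and no positive valuation is central.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(4)$. Suppose that (4) fails. Choose a positive valuation $w$, and take it central if $c_L(G/H)=1$. The restriction of $w$ to $F^B$ is trivial or divisorial, so its residue field has positive transcendence degree. Take a smooth projective embedding $X$ in which the center $E$ of $w$ is a smooth divisor, or $E=X$ if $w$ is trivial. Then $c_L(E)\ge1$. Since $w$ is positive, $N$ acts on $E$ trivially.

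By Akhiezer's theorem~\cite{Ak}, an $L$-variety of positive complexity has a projective equivariant model with infinitely many orbits. Such a model of $E$ is dominated by the blow-up of an $L$-stable ideal sheaf on $E$. The preimage of this ideal in $\mathcal O_X$ is $G$-stable. Its normalized blow-up is an embedding of $G/H$ with infinitely many orbits over the strict transform of $E$.

\smallskip

$(4)\Rightarrow(3)$. Take the action from Theorem~\ref{tmain}. If $c_L(G/H)=1$, it is non-trivial on $F^B$, because otherwise the positive valuation in Theorem~\ref{tmain}(2) would be central. So in both cases $B\times\GG_m$ has an open orbit.

\smallskip

Clearly (3) implies (2). It also implies (1), since a spherical variety has finitely many orbits.

\smallskip

$(2)\Rightarrow(1)$. Suppose that an embedding $X$ has infinitely many orbits. We may assume that $X$ is complete. There are infinitely many orbit closures of codimension at least two. Their stabilizers are closed subgroups of the algebraic group $\aut(X)^0$. So there are finitely many such closures $Y_1,\ldots,Y_m$ whose common stabilizer preserves all the others.

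Let $X'$ be the normalized blow-up of the product of the ideals of $Y_1,\ldots,Y_m$. It is an embedding of $G/H$, and each $Y_i$ is the image of an exceptional divisor. By Blanchard's lemma, the action of $\aut(X')^0$ descends to $X$. This group preserves the exceptional divisors, hence the $Y_i$, hence infinitely many closed subsets of $X$ and their preimages in $X'$. So no connected group acts on $X'$ with finitely many orbits, and $X'$ is not spherical.
\end{proof}

\begin{corollary} \label{cbig}
Under the conditions of Theorem~\ref{tfinite}, the space $G/H$ is homogeneous for a connected linear algebraic group $\widetilde G$ whose Levi subgroup acts spherically. The embeddings for $G$ and for $\widetilde G$ are the same, and so are their orbits.
\end{corollary}

\begin{proof}
Take the group $\widetilde G$ of Lemma~\ref{lunip}. It is generated by the image of $G$ and by $\GG_m$, so it preserves all $G$-invariant valuations. Now apply Lemma~\ref{lext}.
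\end{proof}

Over the complex numbers, the classification of embeddings by colored fans from~\cite{Pe26} therefore applies to $\widetilde G$, and it covers every homogeneous space satisfying (1).

To check (4) in complexity one, it is enough to find an $L$-invariant element of $\fn\,\mathcal U(\fg)$ which is non-zero on some eigenfunction; see the first paragraph of the proof of Proposition~\ref{palt}. We conclude with three examples.

\begin{example} \label{ex1}
Let $G=\mathrm{SO}_n\ltimes\GG_a^n$, $n\ge3$, act on $\KK^n$ by motions. The algebra of $U$-invariants is generated by an isotropic linear form $y$ and the quadratic form $q$. So the complexity is one. The Laplace operator shows that (4) holds, and all embeddings are spherical. The extra torus acts by homotheties.

For a $G$-invariant valuation put $a=-v(y)$ and $b=-v(q)$. The form $q$ is a sum of products of linear forms, and its derivatives are linear. Hence $a\le b\le2a$. The ray $b=2a$ gives the projective space $\PP^n$, and the ray $b=a$ gives the smooth quadric in $\PP^{n+1}$.
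\end{example}

\begin{example} \label{ex2}
Let $P=\GG_m\ltimes\GG_a^2$, where $\GG_m$ acts with weights $(1,-1)$. Regard $P$ as a homogeneous space of $G=P\times P$. Its complexity is one. The product of the two weight vectors in the Lie algebra of the left copy of $\GG_a^2$ is an $L$-invariant operator. So all two-sided equivariant embeddings of $P$ are toric threefolds.

For the weights $(1,1)$ the complexity is still one. But now a one-parameter subgroup of $L$ grades $N$, so there is a central positive valuation. Hence some two-sided embedding is not spherical for any group.
\end{example}

\begin{example} \label{ex3}
Let $C$ be a smooth projective curve of genus at least two and $\mathcal E$ be a non-split extension of $\mathcal O_C$ by $\mathcal O_C$. For the ruled surface $X=\PP(\mathcal E)$ we have $\aut(X)^0=\aut(\mathcal E)/\GG_m\cong\GG_a$. Take $G=\GG_a$. Then $L$ is trivial and $c_L(X)=2$, while $X$ has no non-trivial $\GG_m$-action. So the bound on the complexity in Theorem~\ref{tmain} and Corollary~\ref{caut} is sharp.
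\end{example}

\begin{thebibliography}{99}

\bibitem{Ak} D.~Akhiezer. Actions with a finite number of orbits. Funct. Anal. Appl. 19 (1985), 1--4.

\bibitem{AB} V.~Alexeev and M.~Brion. Moduli of affine schemes with reductive group action. J.~Algebraic Geom. 14 (2005), 83--117.

\bibitem{AHHL} I.~Arzhantsev, J.~Hausen, E.~Herppich, and A.~Liebend\"orfer. The automorphism group of a variety with torus action of complexity one. Moscow Math. J. 14 (2014), 429--471.

\bibitem{AK} I.~Arzhantsev and P.~Kotenkova. Equivariant embeddings of commutative linear algebraic groups of corank one. Doc. Math. 20 (2015), 1039--1053.

\bibitem{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes, and F.~Kirwan. Geometric invariant theory for graded unipotent groups and applications. J.~Topology 11 (2018), 826--855.

\bibitem{De} M.~Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 507--588.

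\bibitem{Kn93} F.~Knop. \"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind. Math. Ann. 295 (1993), 333--363.

\bibitem{Kn94} F.~Knop. The asymptotic behavior of invariant collective motion. Invent. Math. 116 (1994), 309--328.

\bibitem{Kn96} F.~Knop. Automorphisms, root systems, and compactifications of homogeneous varieties. J.~Amer. Math. Soc. 9 (1996), 153--174.

\bibitem{Li} A.~Liendo. Affine $\mathbb T$-varieties of complexity one and locally nilpotent derivations. Transform. Groups 15 (2010), 389--425.

\bibitem{LV} D.~Luna and Th.~Vust. Plongements d'espaces homog\`enes. Comment. Math. Helv. 58 (1983), 186--245.

\bibitem{MO} H.~Matsumura and F.~Oort. Representability of group functors, and automorphisms of algebraic schemes. Invent. Math. 4 (1967), 1--25.

\bibitem{Pe17} G.~Pezzini. Spherical subgroups of Kac--Moody groups and transitive actions on spherical varieties. Adv. Math. 312 (2017), 680--736.

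\bibitem{Pe26} G.~Pezzini. The Knop--Luna--Vust theory of spherical embeddings, extended to non-reductive groups. arXiv:2607.07412.

\bibitem{Po87} V.~Popov. Contraction of the actions of reductive algebraic groups. Math. USSR-Sb. 58 (1987), 311--335.

\bibitem{Po21} V.~Popov. Algebraic groups whose orbit closures contain only finitely many orbits. Transform. Groups 26 (2021), 671--689.

\bibitem{Se} F.~Servedio. Prehomogeneous vector spaces and varieties. Trans. Amer. Math. Soc. 176 (1973), 421--444.

\bibitem{Su} H.~Sumihiro. Equivariant completion. J.~Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{Ti} D.~Timashev. Homogeneous Spaces and Equivariant Embeddings. Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
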